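# Casimir Scaling at Small $x$ beyond the Leading Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits of parton distributions relate the quark- and gluon-initiated terms at small $x$ by the color factor $C_F/C_A$ when one of them is unknown. This Casimir scaling is exact for the leading logarithms only. We derive the relation that replaces it at the next logarithmic order, in closed form and to all orders in $\alpha_s$. One function governs the $\overline{\rm MS}$ splitting functions and the Wilson coefficients of deep-inelastic scattering. It gives $P_{gq}$, the last unknown entry of the singlet evolution matrix at next-to-leading logarithmic accuracy. In the fixed flavor number scheme it relates the $1/x$ terms of the NNLO heavy-quark coefficients at any $Q^2/m^2$, and we obtain their light-flavor parts completely. The results reproduce the scaling violation of the exact four-loop $P_{gq}$ and of the three-loop massive operator matrix elements, and they predict all higher orders.

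---

The parton distribution functions (PDFs) at small Bjorken $x$ are determined mainly by deep-inelastic scattering (DIS), in which charm and bottom production is a large contribution. Alekhin, Blümlein and Moch [1] describe it in the fixed flavor number (FFN) scheme at next-to-next-to-leading order (NNLO). Their three-loop Wilson coefficients are assembled from kinematic limits [2,3]. The gluon operator matrix element (OME) is inferred there from the exact pure-singlet one [4] by approximate Casimir scaling. That OME has since been calculated [5], which settles the region $Q^2\gg m^2$, with $m$ the heavy-quark mass. At general $Q^2/m^2$ the three-loop term $\ln x/x$ is known [6], while the $1/x$ terms are still estimated [7].

The same approximation enters the evolution of the PDFs. At next-to-leading logarithmic (NLL) accuracy, $P_{qq}$, $P_{qg}$ [8] and $P_{gg}$ [9,10] are known to all orders, and $P_{qg}$ has recently been put in closed form [11]. The NLL part of $P_{gq}$ has remained unknown and is replaced by $(C_F/C_A)P_{gg}$ in Refs. [11,12]. The matrix equation of Ref. [13] provides a model for this entry, but departs from the $\overline{\rm MS}$ scheme at three loops. Direct calculations find a scaling violation that is color suppressed at three loops [14] and unsuppressed at four [15]. Below we determine the violation at every loop order, for the evolution and for the heavy-quark coefficients.

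We use $a_s=\alpha_s(\mu)/4\pi$ with $n_f$ light flavors and equal renormalization and factorization scales. Moments are defined by $\int_0^1dx\,x^\omega f(x)$, so that $\ln^nx/x$ corresponds to $(-1)^nn!/\omega^{n+1}$. The moments of $P_{ij}=\sum_n a_s^{n+1}P^{(n)}_{ij}$ are called $\gamma_{ij}$. We abbreviate

$$
t=\frac{4C_Aa_s}{\omega},\qquad r=\frac{C_F}{C_A},\qquad \delta=1-2r,\qquad \nu=\frac{2T_Fn_f}{C_A}\,\delta . \tag{1}
$$

In QCD, $\delta=1/9$ and $\nu=n_f/27$. All quantities are formal power series. The symbol $O(\omega^n)$ refers to fixed $t$, so that $a_s=O(\omega)$. By "reg" we denote a series in $a_s$ whose coefficients have no pole at $\omega=0$, and hence no $1/x$ terms. In this notation the known relations [8] are

$$
\gamma_{gg}=\gamma_s+O(\omega),\quad \gamma_{gq}=r\gamma_s+O(\omega),\quad \gamma_{qg}=O(\omega),\quad \gamma_{qq}=r\gamma_{qg}+a_s\lambda+O(\omega^2). \tag{2}
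$$

Here $\lambda=-\frac83rT_Fn_f$, and $\gamma_s=t+2\zeta_3t^4+2\zeta_5t^6+\dots$ solves $t\chi(\gamma_s)=1$ with $\chi(M)=2\psi(1)-\psi(M)-\psi(1-M)$.

Let $H_q$ and $H_g$ be the pure-singlet and gluon FFN coefficients of $F_2$ or $F_L$ that multiply the squared heavy-quark charge. Our main result is

$$
\gamma_{gq}=r\left[\gamma_{gg}+\omega B\,\gamma_s-a_s\lambda\right]+O(\omega^2), \tag{3}
$$

$$
\gamma_{qq}=r(1+\omega B)\,\gamma_{qg}+{\rm reg}+O(\omega^3), \tag{4}
$$

$$
H_q=r(1+\omega B)\,H_g+W+{\rm reg}+O(\omega^3), \tag{5}
$$

with the universal function

$$
\boxed{\;B=\frac16+\frac S4+\frac{\nu}{12}\left(3-e^{-S}\right),\qquad S=\int_0^t\frac{dt'}{t'}\,\gamma_s(t').\;} \tag{6}
$$

The term $W$ is due to a second heavy-quark pair and is given in Eq. (26).

The derivation takes two standard properties of QCD as input: collinear factorization, and high-energy factorization at NLL accuracy [16,17]. The latter states that a partonic structure function in $D=4+2\epsilon$ dimensions, before its collinear poles are removed, has the form

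$$
\hat X_i=t\,\langle\sigma|\,\mathcal G\,|\phi_i\rangle+{\rm reg}+O(\omega^3),\qquad i=q,g . \tag{7}
$$

The brackets denote integration over the transverse momentum with $[dk]=(\mu^2e^{\gamma_E})^{-\epsilon}d^{2+2\epsilon}k/\pi^{1+\epsilon}$. The impact factor of the probe, $\sigma=O(a_s)$, and the Green function, $\mathcal G=(1-tK)^{-1}+O(\omega)$, do not depend on $i$. The parton impact factor is $\phi_i=(C_i/C_A)\phi_0+O(a_s)$, with $\phi_0=1/k^2$, $C_q=C_F$ and $C_g=C_A$. The leading BFKL kernel is

$$
(Kf)(k)=\int\frac{[dl]}{(k-l)^2}\left[f(l)-\frac{k^2}{2l^2}f(k)\right]. \tag{8}
$$

It gives $K\phi_0=J\phi_0$, where

$$
J=\frac{k^2}{2}\int\frac{[dl]}{l^2(l-k)^2}=\frac{c_\epsilon}{\epsilon}\Big(\frac{k^2}{\mu^2}\Big)^{\epsilon},\qquad
c_\epsilon=e^{-\epsilon\gamma_E}\frac{\Gamma(1-\epsilon)\Gamma^2(1+\epsilon)}{\Gamma(1+2\epsilon)} . \tag{9}
$$

The corrections to $\sigma$ and $\mathcal G$ cancel in $\hat X_q-r\hat X_g$. We therefore need only the one-loop difference $\phi_q-r\phi_g$, but we need it to all orders in $\epsilon$.

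The one-loop parton impact factors were calculated in Refs. [16,18]. Their difference is obtained most directly from light-front wave functions [19]. The parton $i$ contains a pair $b,c$ with momentum fractions $z$ and $\bar z=1-z$. The wave function is linear in the vector $l/l^2$, where $l$ is the relative transverse momentum. The spin-averaged probability is $2a_s\,p_{bc}(z)\,dz\,[dl]/l^2$, with

$$
p_{gq}=C_F\Big[\frac2z-2+(1+\epsilon)z\Big],\quad
p_{gg}=C_A\Big[\frac2z-2+z\bar z\Big],\quad
p_{q\bar q}=T_Fn_f\Big[1-\frac{2z\bar z}{1+\epsilon}\Big]. \tag{10}
$$

In $p_{gg}$ the symmetry $z\leftrightarrow\bar z$ has been used to move both soft poles to $z=0$.

The exchanged gluon couples to the color charges $T_n$ at their transverse positions $x_n$, and it changes neither $z$ nor the helicities. After the sum over final states, $C_A\phi_i/\phi_0$ is thus the expectation value of $|\sum_nT_ne^{ik\cdot x_n}|^2$. This equals $C_i$ for a single parton. For a pair it equals $C_i+(C_b+C_c-C_i)[1-\cos k\cdot(x_b-x_c)]$. The probabilities add up to one, and by Parseval's identity the square bracket produces

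$$
\frac12\int[dl]\left(\frac{l}{l^2}-\frac{l-k}{(l-k)^2}\right)^2=J .
$$

The real and virtual terms therefore combine to

$$
\phi_i=\frac{\phi_0}{C_A}\Big[C_i+2a_sJ\sum_{bc}(C_b+C_c-C_i)\int_0^1dz\,\tilde p_{bc}(z)+a_sC_i\,\Phi(k)\Big]. \tag{11}
$$

The tilde removes the pole $2C_i/z$, which generates the kernel $K$. The function $\Phi$ collects the remainder of the region $z\to0$ and the corrections to the exchanged gluon. These fields carry a vanishing momentum fraction and see only the total charge of the parton, so $\Phi$ is independent of $i$.

The three $z$-integrals are $C_F(-\frac32+\frac\epsilon2)$, $-\frac{11}6C_A$ and $T_Fn_f\kappa$, with $\kappa=1-\frac1{3(1+\epsilon)}$. Their color weights are $C_A$, $C_A$ and $-\delta C_A$. With $4C_Fa_s=r\omega t$ we find

$$
\phi_q-r\phi_g=r\,\omega\rho(\epsilon)\,tK\phi_0+2r\delta T_Fa_s\,J_Q\phi_0, \tag{12}
$$

$$
\rho(\epsilon)=\frac16+\frac\epsilon4+\frac\nu{12}\Big(3-\frac1{1+\epsilon}\Big)\equiv\sum_{n\ge0}\rho_n\epsilon^n . \tag{13}
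$$

The coefficients $\rho_0$ and $\rho_1$ agree with Eqs. (4.9) and (5.11) of Ref. [16].

The last term of Eq. (12) comes from the heavy-quark pair in the gluon. Its wave function has the denominator $l^2+m^2$ and an additional helicity-flip part proportional to $m$. With $D_1=l^2+m^2$ and $D_2=(l-k)^2+m^2$, the product $\kappa J$ is then replaced by

$$
J_Q=\kappa(U-V)+V,\qquad U=\frac{k^2}2\int\frac{[dl]}{D_1D_2},\qquad V=\frac{m^2}2\int[dl]\Big(\frac1{D_1}-\frac1{D_2}\Big)^2 . \tag{14}
$$

The essential feature of Eq. (12) is that its massless part is exactly proportional to one more rung of the ladder. We insert it in Eq. (7) and use $(1-tK)^{-1}tK=(1-tK)^{-1}-1$. The subtracted term is proportional to $\omega t\langle\sigma|\phi_0\rangle$ and is regular. Hence, for any $\epsilon$,

$$
\begin{aligned}
\hat X_q-r\,[1+\omega\rho(\epsilon)]\,\hat X_g&=\hat W+{\rm reg}+O(\omega^3),\\
\hat W&=2r\delta T_Fa_s\,t\,\langle\sigma|(1-tK)^{-1}|J_Q\phi_0\rangle .
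\end{aligned} \tag{15}
$$

In massless QCD the term $\hat W$ is absent.

It remains to remove the collinear poles, which bring all the coefficients $\rho_n$ into play. We write $\hat X_i=\sum_j\mathcal C_jZ_{ji}$ with pole-free Wilson coefficients $\mathcal C_j$. The $\overline{\rm MS}$ matrix $Z$ obeys $\mathcal DZ=\gamma Z$, where $\gamma$ is independent of $\epsilon$ and

$$
\mathcal D=(\epsilon a_s-\beta_0a_s^2-\dots)\,\partial_{a_s}=[\epsilon+O(\omega)]\,t\partial_t .
$$

Define the scalars $w$ and $R$ by $Z\,(1,-r[1+\omega\rho])^T=w\,(1,-R)^T$. The left side of Eq. (15) then equals $w(\mathcal C_q-R\,\mathcal C_g)$, and

$$
\mathcal D\ln w=\gamma_{qq}-R\gamma_{qg},\qquad
\mathcal DR=R\gamma_{gg}-\gamma_{gq}-R\,(\gamma_{qq}-R\gamma_{qg}). \tag{16}
$$

At $t=0$ one has $w=1$ and $R=r(1+\omega\rho)$. Equation (2) then implies $w=1+a_s\lambda/\epsilon+O(\omega^2)$ and $R=r[1+\omega b(t,\epsilon)]+O(\omega^2)$. We denote the unknown scaling violation by $\Delta$,

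$$
\gamma_{gq}-r\gamma_{gg}+ra_s\lambda=r\omega\Delta(t)+O(\omega^2).
$$

The terms of order $\omega$ in Eq. (16) read

$$
\epsilon\,t\partial_tb=\gamma_s\,b-\Delta,\qquad b(0,\epsilon)=\rho(\epsilon). \tag{17}
$$

The function $b$ has no poles in $\epsilon$. We show this first at order $t$. The one-loop splitting functions give $\gamma_{gq}-r\gamma_{gg}=\frac23ra_s(C_A+2T_Fn_f)$ at $\omega=0$, that is, $\Delta=\rho_0t+O(t^2)$. The term of $b$ linear in $t$ is therefore $t[\rho(\epsilon)-\rho_0]/\epsilon$, which is finite.

For the higher orders we apply Eq. (15) to the massless singlet $F_L$ and put $c_i=\mathcal C_{L,i}/a_s$. Since $w$ is regular through order $\omega$, division by $a_sw$ yields

$$
c_q-R\,c_g=y_0+y_1\omega+y_2a_s+O(\omega^2), \tag{18}
$$

where the $y_n$ depend only on $\epsilon$. They are fixed by the orders $t^0$ and $t^1$ of the left side, and so they are finite. The series $c_g$ is invertible, because it starts with $\frac83T_Fn_f$ at $\epsilon=0$. Solving Eq. (18) for $R$ shows that $b$ is finite at every order in $t$. The case $n_f=0$ is included, since each order of $b$ is a polynomial in $n_f$.

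We may thus insert $b=\sum_{n\ge0}\epsilon^nb_n(t)$ in Eq. (17) and compare powers of $\epsilon$:

$$
\Delta=\gamma_sb_0,\qquad b_{n+1}=\frac t{\gamma_s}\frac{db_n}{dt}=\frac{db_n}{dS},\qquad b_n(0)=\rho_n . \tag{19}
$$

The $n$-th derivative of $b_0$ at $S=0$ is $\rho_n$. Hence $b_0=\sum_n\rho_nS^n/n!$, which by Eq. (13) is the function $B$ of Eq. (6). This proves Eq. (3). A similar conversion of $\epsilon$-dependence into dependence on the coupling was used for $\gamma_{qg}$ in Refs. [8,10,11].

In the FFN scheme the same matrix $Z$ applies to heavy-quark production. There $H_i=O(\omega)$ and $\hat W=O(\omega^2)$. Dividing Eq. (15) by $w$ and letting $\epsilon\to0$ proves Eq. (5). The massless $F_L$ obeys the same equation with $W=0$.

For Eq. (4) we take the massless singlet $F_2$. Since $\mathcal C_{2,g}=O(\omega)$, the combination $Y=\mathcal C_{2,q}-R\,\mathcal C_{2,g}=1+O(\omega)$ is finite through order $\omega^2$. Equation (15) gives $\ln w+\ln Y={\rm reg}+O(\omega^3)$. In particular $Y$ is regular through order $\omega$, so the $\beta$-function part of $\mathcal D\ln Y$ is regular through order $\omega^2$. Acting with $\mathcal D$ we obtain

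$$
\gamma_{qq}-r(1+\omega b)\gamma_{qg}+\epsilon\,t\partial_t\ln Y={\rm reg}+O(\omega^3). \tag{20}
$$

The order $\epsilon^0$ is Eq. (4). The order $\epsilon^1$ adds the relation for the remaining massless coefficient,

$$
\mathcal C_{2,q}=r(1+\omega B)\,\mathcal C_{2,g}+r\omega\int_0^t\frac{dt'}{t'}\,\frac{dB}{dS}\,\gamma_{qg}+{\rm reg}+O(\omega^3), \tag{21}
$$

where the integral is taken at fixed $\omega$.

The fixed-order splitting functions provide a stringent test, because only their one-loop values were used above. Expanding Eq. (3) with $S=t+\frac12\zeta_3t^4+\dots$, we find the leading small-$x$ terms of $d_n=x\,[P^{(n)}_{gq}-rP^{(n)}_{gg}]/(C_FC_A^n)$:

$$
\begin{aligned}
d_1&\simeq4+\tfrac43\nu,\\
d_2&\simeq\tfrac83\,\nu\ln x,\\
d_3&\simeq\Big[\tfrac{128}3\zeta_3+\nu\big(\tfrac{16}9+\tfrac{128}3\zeta_3\big)\Big]\ln^2x,\\
d_4&\simeq-\Big[\tfrac{320}3\zeta_3+\nu\big(\tfrac{320}9\zeta_3-\tfrac{16}{27}\big)\Big]\ln^3x,\\
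d_5&\simeq\Big[\tfrac{512}9\zeta_5+\nu\big(\tfrac{16}{135}-\tfrac{64}3\zeta_3+\tfrac{512}9\zeta_5\big)\Big]\ln^4x .
\end{aligned} \tag{22}
$$

The first two lines agree with the two- and three-loop results [14]. The third coincides in every color factor with the four-loop result, Eq. (19) of Ref. [15]. The absence of a leading-color term at three loops is explained as well: at $\nu=0$ the product $\gamma_s(\frac16+\frac S4)$ has no term $t^3$. The five- and six-loop lines, and all later ones, are predictions.

For the quark entries we set $T_F=\frac12$ and use [8]

$$
\gamma_{qg}=\tfrac43n_fa_s\Big[1+\tfrac53t+\tfrac{14}9t^2+\big(\tfrac{82}{81}+2\zeta_3\big)t^3+\big(\tfrac{122}{243}+\tfrac{25}6\zeta_3\big)t^4+\dots\Big].
$$

Equation (4) gives the leading terms of $e_n=x\,[P^{(n)}_{qq}-rP^{(n)}_{qg}]/(n_fC_FC_A^{n-1})$:

$$
\begin{aligned}
e_2&\simeq\tfrac{1168}{81}+\tfrac{616}{81}\nu,\\
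e_3&\simeq-\tfrac{256}3\Big[\tfrac{271}{486}+\tfrac13\zeta_3+\nu\big(\tfrac{59}{243}+\tfrac13\zeta_3\big)\Big]\ln x,\\
e_4&\simeq\tfrac{512}3\Big[\tfrac{491}{1458}+\tfrac{95}{72}\zeta_3+\nu\big(\tfrac{2867}{23328}+\tfrac{65}{72}\zeta_3\big)\Big]\ln^2x .
\end{aligned} \tag{23}
$$

The first line agrees with Ref. [14]. The second can be tested against Refs. [15,20], a comparison we have not made. The third is a five-loop prediction.

To make the heavy-quark relation (5) explicit we need the Mellin transforms $\int_0^\infty(dk^2/k^2)(k^2/\mu^2)^{-M}$ of the integrals in Eq. (14). One Feynman parameter gives $u(M)$ for $U$, $u(M)(M-\epsilon)/(1+2M)$ for $V$, and hence $j(M)$ for $J_Q$:

$$
\begin{aligned}
u(M)&=e^{-\epsilon\gamma_E}\Big(\frac{m^2}{\mu^2}\Big)^{\epsilon-M}\frac{\Gamma(1-M)\Gamma(M-\epsilon)\Gamma^2(M)}{2\,\Gamma(2M)},\\
j(M)&=u(M)\,\frac{2+2\epsilon+(5+6\epsilon)M}{3(1+\epsilon)(1+2M)} .
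\end{aligned} \tag{24}
$$

At $\epsilon=0$ the photon impact factor [6,21] is

$$
\sigma=4T_Fa_s\frac{Q^2}{k^2}\int_0^1dz\,\big[A_1(U-V)+A_2V\big],
$$

with $m^2$ replaced in $U$ and $V$ by $\bar Q^2=m^2+z\bar zQ^2$. For $F_2$ one has $A_1=1-2z\bar z$ and $A_2=(m^2+4z^2\bar z^2Q^2)/\bar Q^2$. For $F_L$ one has $A_1=0$ and $A_2=4z^2\bar z^2Q^2/\bar Q^2$. We define $a_sh(M)=M\int_0^\infty(dk^2/k^2)(k^2/\mu^2)^M\sigma$, so that

$$
h(M)=\frac{2T_F\,\Gamma(1+M)\Gamma^3(1-M)}{(3-2M)\,\Gamma(2-2M)}\int_0^1dz\,\frac{Q^2}{\bar Q^2}\Big(\frac{\bar Q^2}{\mu^2}\Big)^M\big[(2-M)A_1+(1-M)A_2\big]. \tag{25}
$$

Since $K(k^2)^{M-1}=\chi(M)(k^2)^{M-1}$ at $\epsilon=0$, the term $\hat W$ has the finite limit

$$
W=2r\delta T_Fa_s^2\,t\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{dM}{2\pi i}\,\frac{h(M)\,j(M)}{M\,[1-t\chi(M)]}. \tag{26}
$$

Write $h=\sum_nh_nM^n$ and $H_i=\sum_na_s^nH_i^{(n)}$. The leading logarithms are $H_g=a_s[h_0+h_1t+h_2t^2+O(t^3)]$ [6]. At NNLO, Eq. (5) then gives for any $Q^2/m^2$

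$$
\begin{aligned}
\lim_{x\to0}x\big[H^{(3)}_q-rH^{(3)}_g\big]={}&C_AC_F\Big[\tfrac83(1+\nu)h_2+\tfrac43(3+\nu)h_1-\tfrac23\nu h_0\Big]\\
&+8\,\delta\,C_FT_F\int\frac{dM}{2\pi i}\,\frac{h(M)j(M)}M .
\end{aligned} \tag{27}
$$

Casimir scaling would set the right side to zero.

As an example, consider $F_2$ in QCD at $\xi=Q^2/m^2\ll1$ and $\mu=m$, where the OMEs give no information. There $(h_0,h_1,h_2)=\xi\,(\frac79,\frac{41}{27},\frac{244}{81})$, and the integrand in Eq. (27) is

$$
\frac\xi9\,\frac{\pi^3\cos\pi M}{\sin^3\pi M}\,\frac{(7-5M)(2+5M)}{(1-4M^2)(3-2M)} .
$$

We close the contour to the right and use $\pi^3\cos\pi M/\sin^3\pi M=\sum_n(M-n)^{-3}$. The integral equals $\xi(175\zeta_3-38)/72$, a combination familiar from the production of two lepton pairs in photon collisions [22]. Thus

$$
\lim_{x\to0}x\big[H^{(3)}_q-\tfrac49H^{(3)}_g\big]=\xi\Big[\tfrac{13636}{243}+\tfrac{350}{243}\zeta_3+\tfrac{9272}{6561}n_f\Big]\simeq\xi\,(57.85+1.413\,n_f). \tag{28}
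$$

For comparison, the leading term of $xH_q^{(3)}$ is $192.8\,\xi\ln(1/x)$.

The $n_f$-dependent $1/x$ terms can be determined in each channel separately. In $H^{(3)}_q$ a light-quark loop occurs only as a self-energy of one of the two exchanged gluons. Together with the coupling counterterms it multiplies $\phi_0$ by $1+\frac83T_Fn_fa_s(\Pi J-1/\epsilon)$, where

$$
\Pi=\frac{3(1+\epsilon)}{(1+2\epsilon)(3+2\epsilon)}=1-\tfrac53\epsilon+\tfrac{28}9\epsilon^2+\dots
$$

With $h$ continued to $D$ dimensions and $n_\epsilon=e^{-\epsilon\gamma_E}/\Gamma(1+\epsilon)$, one has

$$
\langle\sigma|(k^2/\mu^2)^M\phi_0\rangle=a_sn_\epsilon\,\frac{h(M+\epsilon)}{M+\epsilon}. \tag{29}
$$

The coefficient of $a_s^3/\omega$ is therefore $\frac{16}3C_FT_Fn_f\,n_\epsilon[\Pi c_\epsilon h(2\epsilon)-2h(\epsilon)]/\epsilon^2$. Both $n_\epsilon$ and $c_\epsilon$ equal $1-\frac12\zeta_2\epsilon^2+O(\epsilon^3)$. The poles multiply only the $D$-dimensional one-loop coefficient $h_0$ and are removed by $Z_{gq}$. The finite remainder, combined with Eq. (27), gives

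$$
\begin{aligned}
xH^{(3)}_q\big|_{n_f}&\to C_FT_Fn_f\Big[\tfrac{32}3h_2-\tfrac{160}9h_1+\tfrac{448}{27}h_0\Big],\\
xH^{(3)}_g\big|_{n_f}&\to C_AT_Fn_f\Big[\tfrac{32}3h_2-\tfrac{160}9h_1+\tfrac{448}{27}h_0-\delta\big(\tfrac{16}3h_2+\tfrac83h_1-\tfrac43h_0\big)\Big].
\end{aligned} \tag{30}
$$

The massless $F_L$ at $\mu=Q$ provides a check. There $(h_0,h_1,h_2)=\frac43(1,-\frac13,\frac{34}9-\zeta_2)$ per flavor and $W=0$. Equation (27) gives $23.22+0.904\,n_f$, and Eq. (30) gives $40.239\,n_f$ and $88.504\,n_f$. Within rounding, this agrees with the three-loop $1/x$ coefficients $-885.53+40.239\,n_f$ and $-2044.70+88.504\,n_f$ of Ref. [23].

Finally we return to the approximation of Ref. [1]. It concerns the constant parts $a^{(3)}_{Qg}$ and $a^{(3)}_{Qq,\rm ps}$ of the unrenormalized OMEs. Equation (15) applies to these OMEs directly, with the heavy-quark operator as the probe. Its impact factor is the heavy-quark density of an off-shell gluon, the massive form of the kernel of Ref. [8]:

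$$
\sigma_A=4T_Fa_s\int_0^1dz\int[dl]\,\frac{\big[1-\frac{2z\bar z}{1+\epsilon}\big]l^2+m^2+4z^2\bar z^2k^2}{(l^2+m^2+z\bar zk^2)^2}.
$$

Integrating over $l$, $k^2$ and $z$ in turn, at $\mu=m$, we obtain

$$
h_A(M)=8T_Fe^{-\epsilon\gamma_E}\,\Gamma(1+M)\Gamma(-M-\epsilon)\,\frac{(1-M)\,\Gamma^2(1-M)}{(3-2M)\,\Gamma(2-2M)} . \tag{31}
$$

At $\epsilon=0$ this is the matching function of Ref. [24]. By Eq. (29) the leading three-loop term of the gluon OME is

$$
t^2\langle\sigma_A|J\phi_0\rangle=-\frac{64\,C_A^2T_Fa_s^3}{3\,\omega^2\epsilon^3}\,\frac{(1-2\epsilon)\,E}{(3-4\epsilon)(1-4\epsilon)}, \tag{32}
$$

where

$$
E=e^{-3\epsilon\gamma_E}\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma^2(1-2\epsilon)\Gamma(1-3\epsilon)}{\Gamma(1-4\epsilon)}=1+\tfrac32\zeta_2\epsilon^2-7\zeta_3\epsilon^3+\dots
$$

The constant part of Eq. (32) is the known term $\frac{64}{243}C_A^2T_F(1312+135\zeta_2-189\zeta_3)\ln x/x$ [5,6].

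For $\hat W$ we need the Mellin integral of $n_\epsilon\,j(M)h_A(M+\epsilon)/(M+\epsilon)$ along $-\epsilon<{\rm Re}\,M<-2\epsilon$, with $\epsilon<0$. Moving the contour to ${\rm Re}\,M=\frac12$ picks up the pole at $M=-2\epsilon$. On the new contour we may set $\epsilon=0$, and the integrand becomes

$$
-\frac83T_F\,\frac{\pi^3\cos\pi M}{\sin^3\pi M}\,\frac{(1-M)(2+5M)}{M(1-4M^2)(3-2M)} .
$$

Summing its residues as before, we find

$$
\frac{\langle\sigma_A|J_Q\phi_0\rangle}{a_sT_F}=-\frac{8\,(1-4\epsilon-6\epsilon^2)\,E}{9\epsilon^3(3+2\epsilon)(1+2\epsilon)(1-4\epsilon)}-\frac83\Big(4\zeta_3-\frac56\Big)+O(\epsilon). \tag{33}
$$

Inserting Eqs. (32) and (33) in Eq. (15) and taking the order $\epsilon^0$ yields

$$
\begin{aligned}
\lim_{x\to0}x\Big[a^{(3)}_{Qg}-\frac1r\,a^{(3)}_{Qq,\rm ps}\Big]={}&\tfrac{64}9C_A^2T_F\Big[\tfrac{908}{81}+\tfrac{29}{24}\zeta_2-\tfrac76\zeta_3+\nu\big(\tfrac{2897}{324}+\tfrac{23}{24}\zeta_2-\tfrac76\zeta_3\big)\Big]\\
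&-\tfrac{64}{27}\,\delta\,C_AT_F^2\Big[\tfrac{1477}{54}+4\zeta_2-29\zeta_3\Big].
\end{aligned} \tag{34}
$$

In QCD the right side equals $377.6267+10.803382\,n_f$. The $1/x$ coefficient of $a^{(3)}_{Qg}$ is given numerically as $8956.649545-88.20492033\,n_f$ in Eq. (4.4) of Ref. [5]. Equation (34) converts it into $3812.8990-44.003690\,n_f$, which is the coefficient of the exact pure-singlet OME [4]. The second line of Eq. (34) contributes $0.1833$, so this comparison also tests $\hat W$.

In summary, the Casimir-scaling approximation can be replaced at the first subleading logarithm by the all-order relations (3)–(6). They complete the NLL singlet evolution matrix in the $\overline{\rm MS}$ scheme and account for the violations found in the three- and four-loop calculations. In the FFN scheme they fix the difference between the two NNLO $1/x$ terms at any $Q^2/m^2$, and Eq. (30) gives the $n_f$-dependence of each. One $n_f$-independent function of $Q^2/m^2$ per structure function remains undetermined at this order. It is common to both channels and requires the one-loop correction to the massive photon impact factor. We have not studied the effect of these results on fitted PDFs or heavy-quark masses.
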